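\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\l}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Periodic orbits and Galois groups of cocycles]
{Periodic orbits determine the Galois group of a rational cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

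\begin{abstract}
Let $f:X\dashrightarrow X$ be a dominant rational map and let
$A:X\dashrightarrow\GL_r$ be a rational cocycle. Multiplying the values
of $A$ around a periodic orbit gives an element of the Galois group of
the difference equation $Y\circ f=AY$. We prove that these elements are
Zariski dense in the Galois group when $f$ is a birational surface map
of dynamical degree greater than one, a regular polynomial automorphism
in any dimension, or a map with dominant topological degree. In
particular, trivial periodic data force $A$ to be a rational coboundary.
This is an algebraic form of Liv\v sic's theorem and an analogue of the
Grothendieck--Katz conjecture. Up to a finite cover, we obtain the same
criterion for every cohomologically hyperbolic map having the expected
order of magnitude of periodic points, and it is enough to test a
positive proportion of the orbits.
\end{abstract}

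\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d\ge1$ with
a very ample divisor $L$, and consider a dominant rational self-map $f$
of $X$. Its \emph{dynamical degrees} are the numbers
\[
  \l_i=\lim_{n\to\infty}\deg_i(f^n)^{1/n},\qquad
  \deg_i(f^n)=\bigl((f^n)^*L\bigr)^i\cdot L^{d-i},\qquad 0\le i\le d.
\]
The map is \emph{cohomologically hyperbolic} if one of them, written
$\l=\l_p$, is strictly larger than all the others. Xie \cite{Xie} has
shown that the periodic points of such a map are Zariski dense.

A \emph{cocycle} over $f$ is a rational map
$A:X\dashrightarrow G=\GL_r$. It is a \emph{coboundary} if
$A=(\s\circ f)\s^{-1}$ for some rational map $\s:X\dashrightarrow G$.
Let $U\subset X$ be a dense open set on which $f$ and $A$ are morphisms.
We write $U_n$ for the open set of points $x$ such that
$x,f(x),\dots,f^{n-1}(x)$ all lie in $U$, and we put
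\begin{gather*}
  A_n(x)=A\bigl(f^{n-1}(x)\bigr)\cdots A\bigl(f(x)\bigr)A(x)
  \qquad(x\in U_n),\\
  \Per_n(U)=\text{the set of isolated points of }
  \{x\in U_n:f^n(x)=x\}.
\end{gather*}
For $x\in\Per_n(U)$, we call $A_n(x)$ the \emph{monodromy} at $x$.

If $f$ preserves no nonconstant rational function, then up to conjugacy
there is a smallest closed subgroup $H\subset G$ admitting a rational map
\begin{equation}\label{eqn:sigma}
  \s:X\dashrightarrow G/H\qquad\text{with}\qquad \s\circ f=A\cdot\s;
\end{equation}
see Section~\ref{section:galois}. This is the \emph{Galois group} of the
difference equation $Y\circ f=AY$. It is trivial exactly when $A$ is a
coboundary. We shrink $U$ so that $\s$ is a morphism on $U$, and we form
the family of conjugates of $H$,
\[
  \Hcal=\{(x,\gamma)\in U\times G:\gamma\cdot\s(x)=\s(x)\}.
\]
By \eqref{eqn:sigma}, every monodromy lies in $\Hcal$. We are concerned
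with the converse.

\begin{question}\label{question:main}
Let $f$ be cohomologically hyperbolic, and let $A$ and $U$ be as above.
\begin{enumerate}
\item[(a)] If $A_n(x)=1$ for all $n\ge1$ and all $x\in\Per_n(U)$, is $A$
a coboundary?
\item[(b)] Are the points $\bigl(x,A_n(x)\bigr)$ with $n\ge1$ and
$x\in\Per_n(U)$ Zariski dense in $\Hcal$?
\end{enumerate}
\end{question}

Part (a) asks for an algebraic version of Liv\v sic's theorem
\cite{Livsic}. If one lets periodic orbits play the role of primes and
monodromies the role of $p$-curvatures, then (a) and (b) correspond to
the conjectures of Grothendieck and Katz \cite{Katz}. Our main result
answers both parts for three large classes of maps.

\begin{theorem}\label{theorem:cases}
Both parts of Question~$\ref{question:main}$ have a positive answer, for
every cocycle and every $U$, if $f$ is one of the following.
\begin{enumerate}
\item[(a)] A birational self-map of a surface with $\l_1>1$.
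\item[(b)] A regular polynomial automorphism of $\AA^d$, that is, one of
degree at least $2$ such that $f$ and $f^{-1}$ have disjoint
indeterminacy loci in $\PP^d$.
\item[(c)] A dominant rational map with $\l_d>\l_i$ for all $i<d$.
\end{enumerate}
\end{theorem}

The only dynamical input to the proof is a count of periodic points.

\begin{definition}
A cohomologically hyperbolic map is \emph{rich} if
\[
  \liminf_{n\to\infty}\l^{-n}\,\#\Per_n(U)>0,
\]
the points being counted without multiplicity.
\end{definition}

By Lemma~\ref{lemma:hypersurface} below, this condition does not depend
on $U$, so it is a birational invariant. The maps in
Theorem~\ref{theorem:cases} are rich. By work of Luo and Zhou, so are
all automorphisms with simple action on cohomology \cite{LZ1}, and all
algebraically $p$-stable cohomologically hyperbolic maps of $\PP^d$ that
carry an adapted invariant measure of entropy $\log\l$ \cite{LZ2}. The
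next theorem applies to all of them.

\begin{theorem}\label{theorem:rich}
Let $f$ be rich and let $A$ be a cocycle over $f$.
\begin{enumerate}
\item[(a)] Let $T\subset\Hcal$ be Zariski closed and nowhere dense, and
let $\e>0$. Then for all $n$ outside a set of density zero,
\[
  N_n(T):=\#\bigl\{x\in\Per_n(U):(x,A_n(x))\in T\bigr\}\le\e\l^n.
\]
\item[(b)] Suppose that for some $\e>0$ and all $n$ in a set of positive
upper density, at least $\e\l^n$ points of $\Per_n(U)$ have trivial
monodromy. Then $H$ is finite, so $A$ becomes a coboundary on a finite
cover.
\item[(c)] Let $a\in\CC(X)$ be regular on $U$, and suppose that
$\sum_{j<n}a(f^j(x))$ vanishes for as many periodic points as in
\textup{(b)}. Then $a=u\circ f-u$ for some $u\in\CC(X)$.
\end{enumerate}
\end{theorem}

We do not prove that every cohomologically hyperbolic map is rich, so
Question~\ref{question:main} is not settled here in full generality.
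Proposition~\ref{proposition:lifts} reduces it to that counting
statement.

The proof of Theorem~\ref{theorem:rich} is an incidence argument. We cut
a periodic orbit into segments of lengths $m$ and $n-m$. A constraint on
the monodromy then makes two varieties, of degrees $O(\l^m)$ and
$O(\l^{n-m})$, meet in about $\l^n$ points, although their dimensions
are too small for them to be expected to meet at all. The converse to
B\'ezout's theorem of Chardin and Philippon \cite{CP} shows that the
graphs of the iterates of $f$ must then lie on hypersurfaces of bounded
degree, which is impossible.

\begin{remark}
For H\"older cocycles over uniformly hyperbolic systems, the analogue of
Question~\ref{question:main}(a) is due to Liv\v sic \cite{Livsic} in the
abelian case and to Kalinin \cite{Kalinin} for matrices. A positive
proportion version was proved by Dilsavor and Marshall Reber \cite{DMR}.
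These theorems produce a H\"older solution on a compact invariant set
and do not address its algebraicity. On the algebraic side, Di Vizio
\cite{DiVizio} proved the Grothendieck--Katz conjecture for
$q$-difference equations, where periodicity appears after reduction
modulo prime powers. The closest precedent that we know in positive
entropy is Bousch's study, by means of explicit bases, of polynomial
functions modulo coboundaries over quadratic polynomials and quadratic
H\'enon maps \cite{Bousch}. We have not found
Question~\ref{question:main} stated in this generality.
\end{remark}

\begin{remark}
The principle that an excess of incidences forces varieties into a
hypersurface of low degree comes from the polynomial method in incidence
geometry; see Guth--Katz \cite{GK} and Walsh \cite{Walsh}. The degree
estimates in Section~\ref{section:degrees} use methods of Xie \cite{Xie}
and of Hu and Jiang \cite{HJ}.
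\end{remark}

\section{Degrees of iterates and periodic points on hypersurfaces}
\label{section:degrees}

Throughout this section $f$ is cohomologically hyperbolic. We write
$L_j=(f^j)^*L$. This is a nef and big divisor on any smooth model of $X$
on which $f^j$ is a morphism, and intersection numbers are computed on
such models. Raising every index by $1$ multiplies
$L_{j_1}\cdots L_{j_d}$ by the topological degree $\l_d$. We write
$D\le D'$ if $D'-D$ is pseudo-effective. Products of nef divisors are
monotone for this order.

We need two inequalities for nef divisors on a projective $d$-fold. The
first is the reverse Khovanskii--Teissier inequality \cite{Dang,JL},
\begin{equation}\label{eqn:siu}
  (M^d)(D_1\cdots D_d)\le
  C_d\,(D_1\cdots D_i\cdot M^{d-i})(M^i\cdot D_{i+1}\cdots D_d).
\end{equation}
For the second, fix $d-2$ nef divisors, and let $b_{ij}$ be their
intersection number with $D_i\cdot D_j$. The Hodge index theorem implies
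the Ptolemy inequality \cite[\S2]{HJ},
\begin{equation}\label{eqn:ptolemy}
  \bigl|\sqrt{b_{12}b_{34}}-\sqrt{b_{14}b_{23}}\bigr|
  \le\sqrt{b_{13}b_{24}}.
\end{equation}
For part (a) of the next lemma see also \cite{Hu,HJ}. We include a proof
because the absence of a subexponential factor is essential for us.

\begin{lemma}\label{lemma:degrees}
There are constants $C>0$ and $0<\theta<1$ such that for all $n\ge0$,
\begin{enumerate}
\item[(a)] $\deg_p(f^n)\le C\l^n$, and $\deg_i(f^n)\le C(\theta\l)^n$
for $i\ne p$\textup;
\item[(b)] $(L_0+L_1+\dots+L_n)^d\le C\l^n$\textup;
\item[(c)] $L_{\lfloor n/2\rfloor}\cdot(L_0+L_n)^{d-1}
\le C\theta^{n/2}\l^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound for $i\ne p$ follows from the definition of $\l_i$. We
have $p\ne0$, because $\l_0=1\le\l_d$, and the case $p=d$ is clear. So
suppose that $0<p<d$, and put $a_n=\deg_p(f^n)$ and
\[
  \Phi(s,t)=L_{n+2}^{s}\,L_{n+1}^{p-s}\,L_1^{t}\,L_0^{d-p-t}.
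\]
By bigness there is a $c$ with $L_0\le cL_1$ and $L_1\le cL_0$. Pulling
back gives the same inequalities between $L_{n+1}$ and $L_{n+2}$. Hence
a product of $i$ factors from $\{L_{n+1},L_{n+2}\}$ and $d-i$ factors
from $\{L_0,L_1\}$ is within a bounded ratio of $\deg_i(f^n)$.

For $0\le s<p$ and $0\le t<d-p$, apply \eqref{eqn:ptolemy} to
\[
  (D_1,D_2,D_3,D_4)=(L_0,L_{n+1},L_1,L_{n+2}),
\]
with fixed factors $L_{n+2}^sL_{n+1}^{p-1-s}L_1^tL_0^{d-p-1-t}$. The
numbers $b_{13}$ and $b_{24}$ are comparable to $\deg_{p-1}(f^n)$ and
$\deg_{p+1}(f^n)$, and the other four are comparable to $a_n$. Since
$a_n^{1/n}\to\l$, there is an $\eta<1$ such that
\[
  \frac{\Phi(s,t)\,\Phi(s+1,t+1)}{\Phi(s+1,t)\,\Phi(s,t+1)}=1+O(\eta^n).
\]
The product over $s$ and $t$ telescopes to
$a_{n+1}^2/(a_na_{n+2})=1+O(\eta^n)$. Thus $\log(a_{n+1}/a_n)$ converges
exponentially fast, necessarily to $\log\l$, and so $a_n=O(\l^n)$.

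(b), (c) Let $0=j_0\le j_1\le\dots\le j_d\le j_{d+1}=n$, and set
\[
  \Psi_i=\l_d^{-j_i}\,L_{j_i}^{\,i}L_{j_{i+1}}\cdots L_{j_d}
  \qquad(1\le i\le d).
\]
Taking $M=L_{j_{i+1}}$ in \eqref{eqn:siu} gives
$\Psi_i\le C\deg_{d-i}(f^{j_{i+1}-j_i})\Psi_{i+1}$ for $i<d$, while
$\Psi_d=L^d$. We obtain Xie's bound
\begin{equation}\label{eqn:mixed}
  L_{j_1}\cdots L_{j_d}\le C\prod_{i=0}^{d}\deg_{d-i}(f^{j_{i+1}-j_i})
  \le C'\l^n\prod_{i\ne d-p}\theta^{\,j_{i+1}-j_i}.
\end{equation}
The gaps $j_{i+1}-j_i$ with $i\ne d-p$ determine the tuple, so summing
geometric series gives (b). Each monomial in (c) has gaps
$\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ at two different indices
$i$. At least one of them occurs in the last product
in~\eqref{eqn:mixed}, which gives (c).
\end{proof}

We use B\'ezout's theorem in the following form.

\begin{lemma}\label{lemma:bezout}
Let $M$ be a nef divisor on an irreducible projective variety $Y$ of
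dimension $e$. Let $s_i\in H^0(Y,R_iM)$ for $1\le i\le c$, where
$1\le R_1\le\dots\le R_c$. If the common zero set of the $s_i$ has
isolated points, then $c\ge e$, and the number of these points is at
most $R_{c-e+1}\cdots R_c\,(M^e)$.
\end{lemma}

\begin{proof}
The case $e=0$ is trivial, so let $e\ge1$. Fewer than $e$ equations
cannot cut out an isolated point. Hence $c\ge e$, and some $s_i$ with
$i\le c-e+1$ is nonzero. The components $Y'$ of its zero divisor satisfy
$\sum M^{e-1}\cdot Y'\le R_i(M^e)$, and they contain the points to be
counted. Apply induction to each $Y'$.
\end{proof}

\begin{lemma}\label{lemma:hypersurface}
A nonzero section $s$ of $RL$ vanishes at no more than
$CR\theta^{n/2}\l^n$ points of $\Per_n(U)$. In particular, replacing $U$
by a smaller dense open set removes only $O(n\theta^{n/2}\l^n)$ points
from $\Per_n(U)$.
\end{lemma}

\begin{proof}
The map $f$ is an automorphism of $\{x\in U_n:f^n(x)=x\}$, so it
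permutes $\Per_n(U)$. We may therefore count the points with
$s(f^j(x))=0$, where $j=\lfloor n/2\rfloor$. Work on a model that is
isomorphic to $X$ over $U_n$. The diagonal of $X\times X$ is the zero
set of finitely many sections of $L\boxtimes L$. So our points are
isolated common zeros of sections of $L_0+L_n$ on the divisor of
$s\circ f^j$. Lemmas~\ref{lemma:bezout} and~\ref{lemma:degrees}(c) give
the first bound. The second follows because an orbit has at most $n$
points.
\end{proof}

\section{The Galois group and the graphs of the iterates}
\label{section:galois}

The first lemma is a variant of a theorem of Amerik and Campana
\cite{AC}. Its proof is the classical argument for Casoratians.

\begin{lemma}\label{lemma:graphs}
Let $F$ be a dominant rational self-map of an irreducible variety $Y$.
Let $\pi:Y\to B$ be a flat morphism such that $\CC(B)$ is the field
$\Ical$ of $F$-invariant rational functions. Then for every $n_0$, the
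graphs of the maps $F^n$ with $n\ge n_0$ are Zariski dense in
$Y\times_BY$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_k\in\CC(Y)$ be linearly independent over $\Ical$. The
vectors $a\in\CC(Y)^k$ such that $\sum a_i\cdot(b_i\circ F^n)=0$ for all
large $n$ form a subspace, which is stable under $a\mapsto a\circ F$. If
it is nonzero, choose a nonzero vector $a$ in it with minimal support
and with one coordinate equal to $1$. Then $a\circ F-a$ has smaller
support, so $a\in\Ical^k$. This gives $\sum a_ib_i=0$, a contradiction.

Thus a function in $\CC(Y)\otimes_\CC\CC(Y)$ that vanishes on the graphs
with $n\ge n_0$ maps to zero in $\CC(Y)\otimes_\Ical\CC(Y)$. By
flatness, every component of $Y\times_BY$ dominates both factors, so the
function vanishes on every component.
\end{proof}

The passage to powers of $f$ in the next proof is in the spirit of
\cite{BMS}.

\begin{lemma}\label{lemma:escape}
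Let $f$ be rich. Then $f$ preserves no nonconstant rational function.
Moreover, for every $R$ there is an $m\ge1$ such that no nonzero section
of $R(L\boxtimes L)$ vanishes on the graph of $f^m$.
\end{lemma}

\begin{proof}
We first show that for $k\ge1$, the map $f^{\times k}$ of $X^k$ has no
nonconstant invariant function $\varphi$. Fix $R'$. For large $n$,
richness and Lemma~\ref{lemma:hypersurface} show that no nonzero section
of $R'L$ vanishes on $\Per_n(U)$. Hence no nonzero section of
$(R'L)^{\boxtimes k}$ vanishes on $\Per_n(U)^k$. So some iterate of
$f^{\times k}$ has an isolated fixed point at which $\varphi$ is regular
and $d\varphi\ne0$. Take $\varphi$ as one of the local coordinates
there. The fixed locus is then defined by $dk-1$ equations, and the
point cannot be isolated.

Now let $e_1,\dots,e_k$ be a basis of the sections of $R(L\boxtimes L)$.
The determinant $\det\bigl(e_i(x_j,y_j)\bigr)$ is a nonzero section on
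$X^k\times X^k$. If the last assertion of the lemma failed, this section
would vanish on the graph of every iterate of $f^{\times k}$. That
contradicts Lemma~\ref{lemma:graphs}, applied with $B$ a point.
\end{proof}

We now construct $H$, assuming that $f$ has no nonconstant invariant
function. Let $\Ical$ be the field of invariants of the skew product
\[
  F:X\times G\dashrightarrow X\times G,\qquad
  F(x,g)=\bigl(f(x),A(x)g\bigr).
\]
The map $F$ commutes with right translations by $G$, so these preserve
$\Ical$. Embed $G$ in $\PP^{r^2}$ by $g\mapsto[1:g]$. The closures of
the general level sets of $\Ical$ are parametrized by a $G$-stable
subvariety $B$ of a Chow variety of $X\times\PP^{r^2}$, and
$\CC(B)=\Ical$. A $G$-invariant element of $\Ical$ is an $f$-invariant
function on $X$, hence constant. By Rosenlicht's theorem, $B$ has a
dense orbit $G/H$. By equivariance, after shrinking $U$, the field
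$\Ical$ is defined by a smooth morphism
\[
  \pi:U\times G\longrightarrow G/H,\qquad \pi(x,g)=g^{-1}\s(x),
\]
and the identity $\pi\circ F=\pi$ is \eqref{eqn:sigma}. If
$\s':X\dashrightarrow G/H'$ also satisfies \eqref{eqn:sigma}, then
$g^{-1}\s'(x)$ is $F$-invariant. It therefore factors through an
equivariant map $G/H\to G/H'$. This is the minimality stated in the
introduction.

Put $\delta=\dim H$, and define
\begin{align*}
  P&=\{(x,g)\in U\times G:\s(x)=gH\},\\
  W&=\{(x,y,g)\in U\times U\times G:g\cdot\s(x)=\s(y)\},\\
  \Gamma_n&=\bigl\{\bigl(x,f^n(x),A_n(x)\bigr):x\in U_{n+1}\bigr\}
  \subset W.
\end{align*}
Then $P$ is an $F$-invariant $H$-torsor over $U$. The varieties $W$ and
$\Hcal$ are smooth, possibly disconnected, of pure dimensions
$2d+\delta$ and $d+\delta$.

\begin{lemma}\label{lemma:generic}
For every $n_0$, the union of the $\Gamma_n$ with $n\ge n_0$ is dense in
$W$. If $Z\subset W$ is closed and nowhere dense, then
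$\{n:\Gamma_n\subset Z\}$ has density zero.
\end{lemma}

\begin{proof}
The map $\bigl((x,g),(y,g')\bigr)\mapsto(x,y,g'g^{-1})$ sends the fiber
square of $\pi$ onto $W$, and it sends the graph of $F^n$ to $\Gamma_n$.
So the first assertion follows from Lemma~\ref{lemma:graphs}.

For the second, let $K=\CC(X)$, let $\xi\in X(K)$ be the generic point,
and let $Z_\xi\subset W_\xi$ be the fibers over $x=\xi$. Then
$\Gamma_n\subset Z$ if and only if $F^n(\xi,1)\in Z_\xi$. A theorem of
Bell, Ghioca, and Tucker \cite{BGT} says that over any field, the times
at which a well-defined orbit of a rational map visits a subvariety form
a finite union of arithmetic progressions together with a set of density
zero. Suppose that an infinite progression occurs. Then a tail of the
orbit is covered by finitely many $F$-iterates of a subset of $Z_\xi$,
so its closure has dimension at most $\dim Z_\xi<d+\delta$. This is
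impossible, because every tail is dense in $W_\xi$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:rich}}

We use the following converse to B\'ezout's theorem.

\begin{theorem}[Chardin--Philippon \cite{CP}; see also Walsh
\cite{Walsh}]\label{theorem:CP}
For every $N$ there is a constant $C_N$ with the following property.
Each irreducible subvariety $V\subset\PP^N$ of codimension $c$ is an
irreducible component of the common zero set of $c$ forms, whose degrees
satisfy $R_1\cdots R_c\le C_N\deg V$.
\end{theorem}

\subsection{Proof of Theorem~\ref{theorem:rich}(a)}

Lemma~\ref{lemma:hypersurface} allows us to shrink $U$. We may therefore
assume that $U=\{s_0\ne0\}$ for a section $s_0$ of some multiple $bL$,
and that the entries of $s_0A$ and $s_0A^{-1}$ are sections of $bL$.

Let $\overline W$ be the closure of $W$ in $X\times X\times\PP^{r^2}$.
We measure degrees with the very ample class
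$M=L\boxtimes L\boxtimes\Ocal(1)$. Put $N=2d+\delta$, and fix a finite
morphism
\[
  \rho:\overline W\longrightarrow\PP^N\qquad\text{with}\qquad
  \rho^*\Ocal(1)=M.
\]
Every component of $\overline W$ maps onto $\PP^N$.

We argue by induction on $t=\dim T$, and we may assume that $T$ is
irreducible. If $T$ does not dominate $X$, then
Lemma~\ref{lemma:hypersurface} gives $N_n(T)=o(\l^n)$. So we suppose
that $T$ dominates $X$, and we write
\[
  t=d+v,\qquad c=N-t,\qquad q=c-d+1=\delta-v+1.
\]
Since $T$ is nowhere dense in $\Hcal$, we have $0\le v<\delta$, and
hence $2\le q\le c$.

For $m\ge1$, let $T_m\subset\overline W$ be the closure of the image of
the injective map
\[
  \tau_m(x,\gamma)=\bigl(f^m(x),\,x,\,\gamma A_m(x)^{-1}\bigr),
  \qquad(x,\gamma)\in T,\quad x\in U_{m+1}.
\]
It is irreducible of dimension $t$. If $n>m$ and $x$ is counted by
$N_n(T)$, then the identity $A_n(x)=A_{n-m}(f^m(x))A_m(x)$ gives
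\begin{equation}\label{eqn:incidence}
  \tau_m\bigl(x,A_n(x)\bigr)\in T_m\cap\Gamma_{n-m}.
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{There is a constant $C_1$ such
that for all $m\ge1$,}
\[
  \deg\overline\Gamma_m\le C_1\l^m\qquad\text{and}\qquad
  \deg T_m\le C_1\l^m.
\]
Let $S=L_0+\dots+L_m$ on a smooth model $\widetilde X$. After
multiplication by $\prod_{j<m}s_0\circ f^j$, the entries of
$A_m^{\pm1}$ become sections of $b(L_0+\dots+L_{m-1})$. So on a smooth
model of $\overline\Gamma_m$ we have $M\le(b+1)S$, and the first bound
follows from Lemma~\ref{lemma:degrees}(b).

Let $\overline T$ be the closure of $T$ in $X\times\PP^{r^2}$, and let
$\widetilde T$ be its strict transform in $\widetilde X\times\PP^{r^2}$.
Put $S'=(b+1)S+\Ocal(1)$. As before, $\tau_m^*M\le S'$ on a smooth model
of $\widetilde T$, so $\deg T_m\le(S')^t\cdot\widetilde T$. The variety
$\overline T$ is a component of an intersection of $d+r^2-t$ divisors in
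a fixed multiple of the class $L_0+\Ocal(1)$. As $T$ dominates $X$, the
variety $\widetilde T$ is a component of the intersection of their
pullbacks. Intersect with these divisors one at a time, keeping at each
stage a component that contains $\widetilde T$. Since all the classes
are nef, this gives
\[
  (S')^t\cdot\widetilde T\le C\,(S')^{d+r^2}=C'\,S^d,
\]
with constants independent of $m$. Lemma~\ref{lemma:degrees}(b) now
gives the second bound.

\medskip
By Theorem~\ref{theorem:CP}, the variety $\rho(T_m)$ is a component of
the common zero set of forms $Q_1,\dots,Q_c$ whose degrees satisfy
\begin{equation}\label{eqn:product}
  R_1\le\dots\le R_c,\qquad R_1\cdots R_c\le C_NC_1\l^m.
\end{equation}
The forms and their degrees depend on $m$. Since $\rho$ is finite, $T_m$
is a component of the common zero set $E_m\subset\overline W$ of the
sections $\rho^*Q_i$.

\medskip\noindent\textbf{Step 2.} \emph{The degree $R_q$ is unbounded as
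$m$ varies.}

Suppose that $R_q\le R$ for all $m$. Let $V$ be a component of
$\{Q_1=\dots=Q_q=0\}$ containing $\rho(T_m)$. The remaining $c-q$
equations cut it down to codimension $c$ along $\rho(T_m)$, so $V$ has
codimension exactly $q$. Also $\deg V\le R^q$. Let
$Z_V\subset X\times X$ be the closed set over which the fiber of
$\rho^{-1}(V)$ has dimension at least $v$, empty fibers being excluded.
Since
\[
  \dim\rho^{-1}(V)=N-q=2d+v-1,
\]
we have $Z_V\ne X\times X$. On the other hand, $T_m$ lies in
$\rho^{-1}(V)$ and maps onto the transposed graph of $f^m$ with fibers
of dimension at least $v$. So $Z_V$ contains that graph.

A variety of degree at most $R^q$ is the zero set of a bounded number of
forms of degree $R^q$. By upper semicontinuity of fiber dimension, the
sets $Z_V$ are fibers of a single closed subset of
$\mathcal P\times X\times X$, where $\mathcal P$ is the affine space of
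such tuples of forms. Hence there is an $R'$, independent of $m$, such
that each of our sets $Z_V$ lies in the zero set of a nonzero section of
$R'(L\boxtimes L)$. This contradicts Lemma~\ref{lemma:escape}.

\medskip\noindent\textbf{Step 3.} \emph{Counting the incidences.}

By Step 2 we can fix an $m$ such that $C_NC_1^2/R_q\le\e/2$. Let
$T'\subset T$ be the closure of the set of points that $\tau_m$ sends
into a component of $E_m$ other than $T_m$. Then $\dim T'<t$. By
induction and by Lemma~\ref{lemma:generic}, all $n>m$ outside a set of
density zero satisfy
\begin{equation}\label{eqn:goodn}
  N_n(T')\le\tfrac12\e\l^n\qquad\text{and}\qquad
  \rho^*Q_1\text{ does not vanish identically on }\Gamma_{n-m}.
\end{equation}
Take such an $n$. Let $Y$ be a smooth projective variety that contains
$U_{n-m+1}$ as a dense open subset and on which
\[
  \iota(z)=\bigl(z,f^{n-m}(z),A_{n-m}(z)\bigr)
\]
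extends to a morphism $Y\to\overline W$.

Let $x\in\Per_n(U)$ satisfy $(x,A_n(x))\in T\smallsetminus T'$, and put
$z=f^m(x)$. We claim that $z$ is an isolated point of $\iota^{-1}(E_m)$.
By \eqref{eqn:incidence} and the choice of $T'$, the point $\iota(z)$
lies on $T_m$ and on no other component of $E_m$. So if
$z'\in\iota^{-1}(E_m)$ is close to $z$, then
$\bigl(z',f^{n-m}(z')\bigr)$ lies on the transposed graph of $f^m$. The
point $f^{n-m}(z')$ is close to $x$, where $f^m$ is a morphism.
Therefore $f^n(z')=z'$. Since $z\in\Per_n(U)$ is isolated, we get
$z'=z$, as claimed.

Distinct points $x$ give distinct points $z$. By \eqref{eqn:goodn}, the
zero set of $\iota^*\rho^*Q_1$ is a divisor on $Y$. We apply
Lemma~\ref{lemma:bezout} to its components, which have dimension $d-1$.
Using Step 1 and \eqref{eqn:product}, we find that
\begin{align*}
  N_n(T)-N_n(T')
  &\le R_1\cdot R_{q+1}\cdots R_c\cdot\deg\overline\Gamma_{n-m}\\
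  &\le\frac{C_NC_1\l^m}{R_q}\cdot C_1\l^{n-m}
  \le\tfrac12\e\l^n.
\end{align*}
The factor $R_q$ is absent from the first line because $q\ge2$. Together
with \eqref{eqn:goodn}, this gives $N_n(T)\le\e\l^n$. \qed

\subsection{Proof of Theorem~\ref{theorem:rich}(b,c)}

If $\dim H>0$, then the identity section of $\Hcal$ is nowhere dense,
and (a) contradicts the hypothesis of (b). So $H$ is finite. Then
$P\to U$ is a finite cover, the map $F$ lifts $f$ to $P$, and the matrix
function $g$ on $P$ satisfies $g\circ F=Ag$. This proves (b).

For (c), apply (b) to
$A=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. Choose a
vector $w\in\CC^2$ such that the second coordinate of $gw$ is not
identically zero on any component of $P$. The function
$\psi=(gw)_1/(gw)_2$ satisfies $\psi\circ F=\psi+a$. Let $u(x)$ be the
average of $\psi$ over the fiber $P_x$. Since $F$ maps $P_x$ bijectively
to $P_{f(x)}$, we get $u\circ f=u+a$. \qed

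\section{Finite covers and the proof of Theorem~\ref{theorem:cases}}

Theorem~\ref{theorem:rich} shows that the monodromies are dense in at
least one component of $\Hcal$. To reach every component, we count
periodic points on finite covers.

\begin{definition}
A \emph{lift} of $f$ is a dominant rational self-map $\varphi$ of an
irreducible variety $X'$, together with a dominant generically finite
map $X'\dashrightarrow X$ that semiconjugates $\varphi$ to an iterate
$f^k$, where $k\ge1$.
\end{definition}

By \cite{DN}, the maps $\varphi$ and $f^k$ have the same dynamical
degrees.

\begin{proposition}\label{proposition:lifts}
If every lift of $f$ is rich, then both parts of
Question~$\ref{question:main}$ have a positive answer for $f$.
\end{proposition}

\begin{proof}
If the monodromies are dense in $\Hcal$ and are all trivial, then $H=1$.
So it suffices to treat part (b).

Let $\Hcal_0$ be a component of $\Hcal$. The map
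\[
  P\times H\longrightarrow\Hcal,\qquad(x,g,h)\longmapsto(x,ghg^{-1}),
\]
is surjective, and the components of $\Hcal$ are disjoint. So there are
a component $P_0$ of $P$ and an element $h_0\in H$ such that
$P_0\times h_0H^\circ$ maps into $\Hcal_0$. Here $H^\circ$ is the
identity component of $H$.

The map $P\times P\to W$ sending $\bigl((x,g),(y,g')\bigr)$ to
$(x,y,g'g^{-1})$ is an $H$-torsor, so the image of $P_0\times P_0h_0$ is
open. By Lemma~\ref{lemma:generic}, this image meets some $\Gamma_k$
with $k\ge1$. It follows that $F^k$ maps $P_0$ into $P_0h_0$. Therefore
$z\mapsto F^k(z)h_0^{-1}$ induces a lift $\varphi$ of $f^k$ to the
finite \'etale cover $X'=P_0/H^\circ$ of $U$.

Let $j\equiv1\pmod{[H:H^\circ]}$. An isolated fixed point of $\varphi^j$
whose orbit lies over $U_{k+1}$ is represented by a point $(x,g)\in P_0$
such that
\[
  F^{kj}(x,g)=(x,gh)\qquad\text{for some }h\in h_0H^\circ.
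\]
Since $X'\to U$ is \'etale, we have $x\in\Per_{kj}(U)$. Moreover
\[
  \bigl(x,A_{kj}(x)\bigr)=(x,ghg^{-1})\in\Hcal_0.
\]
As $\varphi$ is rich, there is an $\e>0$ such that more than $\e\l^n$
points of $\Per_n(U)$ have their monodromy in $\Hcal_0$, for all large
$n$ in an arithmetic progression. By Theorem~\ref{theorem:rich}(a),
these monodromies lie in no proper closed subset of $\Hcal_0$.
\end{proof}

\begin{lemma}\label{lemma:affine}
A rich polynomial automorphism $f$ of $\AA^d$ has no periodic
hypersurface, and each of its lifts is birationally conjugate to an
iterate of $f$.
\end{lemma}

\begin{proof}
A periodic hypersurface has an equation $Q$ with $Q\circ f^k=\zeta Q$
for some $k\ge1$ and $\zeta\in\CC^*$. By
Lemma~\ref{lemma:hypersurface}, there is a periodic point with $Q\ne0$,
so $\zeta$ is a root of unity. Thus $Q$ has a finite orbit under $f^*$.
The symmetric functions of this orbit are constant by
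Lemma~\ref{lemma:escape}. Hence $Q$ is constant, which is absurd.

Let $\varphi$ be a lift of $f^k$ to $X'$. It has topological degree $1$,
so it induces an automorphism of the normalization $X''$ of $\AA^d$ in
$\CC(X')$. The branch divisor of $X''\to\AA^d$ is invariant under $f^k$,
hence empty. By purity of the branch locus, the cover is \'etale. It is
therefore trivial, since $\AA^d$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:cases}$]
We verify the hypothesis of Proposition~\ref{proposition:lifts}.

(a) Li \cite[Theorem~B]{Li}, building on work of
Diller--Dujardin--Guedj and Jonsson--Reschke, proves the following for
every birational surface map with $\l_1>1$ in characteristic zero: the
number of distinct isolated fixed points of $f^n$ with well-defined
orbit is $\l_1^n+o(\l_1^n)$. So these maps are rich. A lift of such a
map has $\l_2=1$ and $\l_1>1$, so it belongs to the same class.

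(b) A regular polynomial automorphism is cohomologically hyperbolic, and
$f^n$ has $\l^n+o(\l^n)$ saddle fixed points in $\AA^d$. This is due to
Bedford, Lyubich, and Smillie \cite{BLS} for $d=2$, and to Dinh and
Sibony \cite{DS} in general. So $f$ and its iterates are rich, and
Lemma~\ref{lemma:affine} applies.

(c) Dinh, Nguy\^en, and Truong \cite{DNT} prove that if the topological
degree is dominant, then $f^n$ has $\l_d^n+o(\l_d^n)$ repelling fixed
points whose orbits avoid the indeterminacy locus. So these maps are
rich, and again every lift belongs to the same class.
\end{proof}

\section{Traces, volume forms, and polynomial cocycles}

We record three consequences. Call a cocycle \emph{irreducible} if there
is no rational family of subspaces $0\ne E_x\ne\CC^r$ such that
$A(x)E_x=E_{f(x)}$.

\begin{corollary}
Let $f$ be as in Theorem~$\ref{theorem:cases}$. In each part, the
displayed identity is assumed for all $n\ge1$ and all $x\in\Per_n(U)$,
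for some dense open set $U$.
\begin{enumerate}
\item[(a)] Let $A$ and $A'$ be irreducible cocycles of rank $r$ with
\[
  \tr A_n(x)=\tr A'_n(x).
\]
Then $A'=(\Theta\circ f)A\,\Theta^{-1}$ for some rational map
$\Theta:X\dashrightarrow\GL_r$.
\item[(b)] Suppose that there is a constant $\kappa\in\CC^*$ with
\[
  \det D_xf^n=\kappa^n.
\]
Then $f^*\omega=\kappa\omega$ for some nonzero rational $d$-form
$\omega$.
\item[(c)] Let $f$ be a regular polynomial automorphism of $\AA^d$, for
instance a H\'enon map, and let $a$ be a polynomial with
\[
  a(x)+a\bigl(f(x)\bigr)+\dots+a\bigl(f^{n-1}(x)\bigr)=0.
\]
Then $a=u\circ f-u$ for some polynomial $u$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Form $H$, $P$, and $\Hcal$ for the cocycle $A\oplus A'$ acting on
$E_1\oplus E_2=\CC^r\oplus\CC^r$. The map $(x,g)\mapsto g^{-1}E_i$ to a
Grassmannian is $F$-invariant and $G$-equivariant, so it factors through
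$\pi$. It therefore takes a constant value $V_i$ on $P$, and $V_i$ is
$H$-stable. The representation $V_i$ is irreducible, because an
$H$-stable subspace $V$ yields the invariant family $E_x=gV$, where
$(x,g)\in P$.

By Theorem~\ref{theorem:cases}, the traces on $E_1$ and $E_2$ agree on
all of $\Hcal$. So $V_1$ and $V_2$ have the same character, and there is
an $H$-isomorphism $\phi:V_1\to V_2$. The map
$\Theta(x)=g\phi g^{-1}:E_1\to E_2$ does not depend on the choice of
$(x,g)\in P$, and it satisfies
$\Theta(f(x))=A'(x)\Theta(x)A(x)^{-1}$.

(b) Choose any nonzero rational $d$-form $\omega_0$, and define $A$ by
$f^*\omega_0=\kappa A\omega_0$. After shrinking $U$, the cocycle $A$ has
trivial monodromy. Hence $A=(\s\circ f)/\s$ for some $\s$, and we take
$\omega=\omega_0/\s$.

(c) Theorem~\ref{theorem:rich}(c) gives a rational solution $u$. Its
polar divisor in $\AA^d$ is $f$-invariant, so it is empty by
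Lemma~\ref{lemma:affine}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} E.~Amerik and F.~Campana. Fibrations m\'eromorphes sur
certaines vari\'et\'es \`a fibr\'e canonique trivial. \emph{Pure Appl.
Math. Q.}, 4:509--545, 2008.

\bibitem{BLS} E.~Bedford, M.~Lyubich, and J.~Smillie. Distribution of
periodic points of polynomial diffeomorphisms of $\mathbf C^2$.
\emph{Invent. Math.}, 114:277--288, 1993.

\bibitem{BGT} J.~P. Bell, D.~Ghioca, and T.~J. Tucker. The dynamical
Mordell--Lang problem for Noetherian spaces. \emph{Funct. Approx.
Comment. Math.}, 53:313--328, 2015.

\bibitem{BMS} J.~Bell, R.~Moosa, and M.~Satriano. Invariant rational
functions under rational transformations. \emph{Selecta Math.}, 30, 2024.

\bibitem{Bousch} T.~Bousch. \emph{Sur quelques probl\`emes de dynamique
holomorphe}, thesis, Orsay, 1992; and \emph{Alg\`ebres de H\'enon},
manuscript, 1994.

\bibitem{CP} M.~Chardin and P.~Philippon. R\'egularit\'e et
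interpolation. \emph{J. Algebraic Geom.}, 8:471--481, 1999. Erratum,
11:599--600, 2002.

\bibitem{Dang} N.-B. Dang. Degrees of iterates of rational maps on
normal projective varieties. \emph{Proc. Lond. Math. Soc.},
121:1268--1310, 2020.

\bibitem{DiVizio} L.~Di~Vizio. Arithmetic theory of $q$-difference
equations: the $q$-analogue of Grothendieck--Katz's conjecture on
$p$-curvatures. \emph{Invent. Math.}, 150:517--578, 2002.

\bibitem{DMR} C.~Dilsavor and J.~Marshall~Reber. A positive proportion
Livshits theorem. \emph{Proc. Amer. Math. Soc.}, 152, 2024.

\bibitem{DN} T.-C. Dinh and V.-A. Nguy\^en. Comparison of dynamical
degrees for semi-conjugate meromorphic maps. \emph{Comment. Math.
Helv.}, 86:817--840, 2011.

\bibitem{DNT} T.-C. Dinh, V.-A. Nguy\^en, and T.~T. Truong.
Equidistribution for meromorphic maps with dominant topological degree.
\emph{Indiana Univ. Math. J.}, 64:1805--1828, 2015.

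\bibitem{DS} T.-C. Dinh and N.~Sibony. Equidistribution of saddle
periodic points for H\'enon-type automorphisms of $\mathbb C^k$.
\emph{Math. Ann.}, 366:1207--1251, 2016.

\bibitem{GK} L.~Guth and N.~H. Katz. On the Erd\H os distinct distances
problem in the plane. \emph{Ann. of Math.}, 181:155--190, 2015.

\bibitem{Hu} F.~Hu. Degree growth of rational and meromorphic self-maps,
2026. arXiv:2610.18094.

\bibitem{HJ} F.~Hu and C.~Jiang. Uniform Tur\'an estimates and sharp
bounds for degree and mixed orbit growth, 2026. arXiv:2609.29877.

\bibitem{JL} C.~Jiang and Z.~Li. Algebraic reverse Khovanskii--Teissier
inequality via Okounkov bodies. \emph{Math. Z.}, 305, 2023.

\bibitem{Kalinin} B.~Kalinin. Liv\v sic theorem for matrix cocycles.
\emph{Ann. of Math.}, 173:1025--1042, 2011.

\bibitem{Katz} N.~M. Katz. A conjecture in the arithmetic theory of
differential equations. \emph{Bull. Soc. Math. France}, 110:203--239,
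1982.

\bibitem{Li} X.~Li. Counting periodic points of rational self-maps of
projective varieties, 2026. arXiv:2611.32875.

\bibitem{Livsic} A.~N. Liv\v sic. Cohomology of dynamical systems.
\emph{Math. USSR Izv.}, 6:1278--1301, 1972.

\bibitem{LZ1} M.~Luo and Q.~Zhou. Equidistribution of saddle periodic
points for automorphisms on compact K\"ahler manifolds, 2026.
arXiv:2609.30204.

\bibitem{LZ2} M.~Luo and Q.~Zhou. Measures of maximal entropy for
meromorphic maps on compact K\"ahler manifolds, 2026. arXiv:2610.28617.

\bibitem{Walsh} M.~N. Walsh. The polynomial method over varieties.
\emph{Invent. Math.}, 222:469--512, 2020.

\bibitem{Xie} J.~Xie. Algebraic dynamics and recursive inequalities,
2024. arXiv:2402.12678.

\end{thebibliography}

\end{document}
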